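# The reflection theorem for non-full subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek and Rosický asked whether every iso-full subcategory of a locally λ-presentable category that is closed under limits and λ-filtered colimits is reflective. Makkai and Pitts had proved this for λ = ℵ₀. We prove it for every regular λ, and for ∞-categories. We answer a second question of Adámek and Rosický negatively: such a subcategory need not be closed under κ-elementary embeddings for any κ. Finally, we characterise by closure properties the subcategories defined by Kan injectivity with respect to a set of morphisms.

## 1. Introduction

A subcategory is *iso-full* if it contains all isomorphisms between its objects. Such subcategories describe structure that is unique when it exists but need not be preserved by morphisms, such as joins in a poset or a unit in a semigroup.

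### Previous results

Let L be a subcategory of a locally λ-presentable category K, closed under limits and λ-filtered colimits. The inclusion was known to have a left adjoint in the following cases.

- L is iso-full and λ = ℵ₀ (Makkai–Pitts [MP]).
- L is full (Adámek–Rosický [AR1]). Ragimov and Schlank [RS] extended this to full subcategories of presentable ∞-categories.
- L is closed under κ-elementary embeddings for some κ ≥ λ [AR2, Theorem 4.1].
- K is abelian, and L is iso-full and contains the zero morphisms. Then L is in fact full [AR2].

Without iso-fullness the conclusion fails even for K = Set [AR2, Examples 2.2]. Adámek and Rosický posed two problems in [AR2], which to my knowledge have remained open.

**Problem 1.** Is every iso-full subcategory of a locally λ-presentable category that is closed under limits and λ-filtered colimits reflective?

**Problem 2.** If such a subcategory is reflective, is it closed under κ-elementary embeddings for some κ?

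Closure under elementary embeddings is a substantial step in the proof of Makkai and Pitts. It is reported in [AR2] that the ultrafilters needed to extend their proof directly do not exist.

### New results

From now on "category" means ∞-category, and ordinary categories are identified with their nerves. A subcategory L ⊂ K is *replete* if it contains every equivalence of K with one end in L. It is **λ-closed** if it is replete, has small limits and λ-filtered colimits, and the inclusion preserves them.

**Theorem A.** *Let K be a λ-presentable ∞-category and L ⊂ K a λ-closed subcategory, not necessarily full. Then the inclusion has a left adjoint and L is λ-presentable. Moreover, K has only a set of λ-closed subcategories.*

This solves Problem 1. Indeed, if L is an iso-full subcategory of an ordinary category, the morphisms isomorphic to morphisms of L form a replete subcategory equivalent to L. The theorem contains the reflection theorems of [MP], [AR1] and [RS], and its proof uses none of them.

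**Theorem B.** *There is an ℵ₁-closed reflective subcategory of a finitary many-sorted variety that is not closed under κ-elementary embeddings for any κ.*

So Problem 2 has a negative answer, and Problem 1 cannot be reduced to [AR2, Theorem 4.1].

Adámek, Sousa and Velebil [ASV] asked, for order-enriched locally presentable categories, whether every accessibly embedded inserter-ideal subcategory closed under weighted limits is the Kan-injectivity class of a set of morphisms. **Theorem C** in Section 6 shows that one more condition is needed, and that the resulting characterisation holds in every presentable (∞,2)-category.

### Method

Our construction loosely resembles that of Di Liberti, Lobbia and Sousa [DLS]. They reflect a 2-category onto the non-full subcategory of objects Kan injective with respect to a set H. Existence of the structure and its uniqueness are imposed in separate steps, and smallness makes the process stop.

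In Problem 1 there is no set H. Our two steps take place one level up, among small categories with λ-small limits. Up to duality, this is the λ-ary form of the leading Kan-injectivity class of [DLS].

1. *Existence.* Given A in L, we form a theory t that adjoins all the structure A carries.
2. *Uniqueness.* We compare independent copies of this structure using t, t ⊔ t, t ⊔ t ⊔ t, …, and keep the part of A on which they coherently agree.

Although t can be arbitrarily large, a smallness argument shows that the result has only a set of possible values. The counting is in the spirit of Ohkawa's theorem that Bousfield classes form a set [O].

## 2. Preliminaries

Write S for the category of spaces and K^λ for the λ-compact objects of K. The cardinals λ, μ, ν are regular. A λ-closed subcategory is μ-closed for all μ ≥ λ.

If L ⊂ K is replete, its mapping spaces are unions of components of those of K, and the inclusion is conservative. A functor into K factors through L exactly when it sends all objects and morphisms into L. This condition is invariant under natural equivalence.

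We use the following standard facts.

**(F1)** For a small category C with λ-small limits, let Mod(C) be the category of functors C → S preserving them. Then Mod(C) = Ind_λ(C^op), and its limits and λ-filtered colimits are pointwise. A functor from C^op to a category with λ-filtered colimits extends uniquely to a functor on Mod(C) preserving those colimits. Every λ-presentable category is of the form Mod(C). In particular, λ-filtered colimits commute with λ-small limits in it. [HTT, §§5.3.3, 5.3.5, 5.5.1]

**(F2)** For an object A of a complete category, there is an essentially unique limit-preserving functor from S^op sending the point to A. [HTT, 5.1.5.6]

**(F3)** Let Lex_λ be the category of small categories with λ-small limits and functors preserving them. It is presentable. The forgetful functor Lex_λ → Cat_∞ has a left adjoint, and so is accessible. [HA, 4.8.4.2; HTT, §5.3.6 and 5.5.2.9]

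**(F4)** If p is a small diagram in a presentable category K, then K_{p/} is presentable. Limits and filtered colimits in an undercategory are computed on underlying objects. [HTT, 5.5.3.11, 1.2.13.8, 4.4.2.9]

**(F5)** A locally small complete category with a weakly initial set of objects has an initial object. [NRS, Theorem 3.2.5, applied to the functor to the point]

## 3. A uniform solution set

For an object t of a category with coproducts, write t^• for the cosimplicial object whose n-th term is the coproduct of n+1 copies of t.

**Lemma 1.** *Let Γ: 𝒯 → K be an accessible functor between presentable categories. Then the functor*

$$Q(t)=\lim_{\Delta}\Gamma(t^\bullet)$$

*takes only a set of values up to equivalence.*

*Proof.* Choose an uncountable μ such that 𝒯 and K are μ-presentable and Γ preserves μ-filtered colimits. Finite copowers preserve colimits, and the nerve of Δ is countable. Hence Q preserves μ-filtered colimits, by (F1).

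*Claim. If f: s → t is a morphism and there exists some morphism t → s, then Q(f) is an equivalence.*

Let U ⊂ 𝒯 be the full subcategory on the nonempty finite copowers of s and of t. For u in U, the comma category s^• ↓ u is the right fibration over Δ classified by

$$[n]\longmapsto \mathrm{Map}(s,u)^{n+1}.$$

Its classifying space is the realisation of the Čech nerve of Map(s,u) → ∗. This is contractible because Map(s,u) is nonempty. By Quillen's Theorem A [HTT, 4.1.3.1], the restriction map lim_U Γ → Q(s) is an equivalence. The same holds for t. The two restriction maps commute with Q(f), which proves the claim.

Fix a set R of representatives of the μ-compact objects of 𝒯. Given t, let R_t consist of the members of R that admit a morphism to t. Let t₀ be the coproduct of the members of R_t, each taken once.

There is a morphism t₀ → t, so the claim gives Q(t) ≃ Q(t₀ ⊔ t). Write t as a μ-filtered colimit of μ-compact objects s_i. Each s_i admits a morphism to t₀, so the claim shows that each natural map Q(t₀) → Q(t₀ ⊔ s_i) is an equivalence. Filtered categories are weakly contractible, and therefore

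$$Q(t)\simeq Q(t_0\sqcup t)\simeq \operatorname*{colim}_i Q(t_0\sqcup s_i)\simeq Q(t_0).$$

Thus the equivalence class of Q(t) depends only on the subset R_t ⊂ R. ∎

The next lemma says that λ-closed subcategories are closed under a general form of reduced power.

**Lemma 2.** *Let L ⊂ K = Mod(C) be λ-closed and let A be in L. Let D ⊂ S be a small full subcategory that contains the values of A and is closed under λ-small limits. Let a: C → D be the corestriction of A. Then*

$$a^*:\mathrm{Mod}(D)\to K,\qquad F\mapsto F\circ a,$$

*factors through L.*

*Proof.* The functor P: S^op → K given by P(I) = Map(I, A(−)) preserves limits and sends the point to A. By (F2) there is such a functor into L. Its composite with the inclusion is equivalent to P, by uniqueness. So P factors through L.

The restriction of a\* along the Yoneda embedding D^op → Mod(D) is the restriction of P. By (F1), this restriction extends to a functor Mod(D) → L preserving λ-filtered colimits. Its composite with the inclusion agrees with a\* on D^op, and both preserve λ-filtered colimits. They are therefore equivalent. ∎

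**Proposition 3.** *Let K be λ-presentable. There is a set 𝒬 of objects of K with the following property. For every λ-closed L ⊂ K and every A in L, there is a morphism Q → A of L with Q in 𝒬.*

*Proof.* Write K = Mod(C) and put 𝒯 = (Lex_λ)_{C/}. This is presentable by (F3) and (F4). Define the global sections functor

$$\Gamma_C:\mathcal T\to K,\qquad (f:C\to E)\longmapsto \mathrm{Map}_E(f1,f(-)),$$

where 1 is the terminal object of C.

Choose μ ≥ λ such that Lex_λ → Cat_∞ preserves μ-filtered colimits. Mapping spaces in a filtered colimit of categories are the colimits of the mapping spaces, so Γ_C preserves μ-filtered colimits. By Lemma 1, the objects Q(t) are represented by a set 𝒬. This set does not depend on L.

Now let A be in L. Choose D and a as in Lemma 2, and let t be the object a: C → D of 𝒯. Then Γ_C(t) ≃ A. For g: D → E in Lex_λ we have

$$\Gamma_C(ga)\simeq a^*\Gamma_D(g),$$

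naturally in g. By Lemma 2, the composite

$$(\mathrm{Lex}_\lambda)_{D/}\simeq\mathcal T_{t/}\longrightarrow\mathcal T\xrightarrow{\ \Gamma_C\ }K$$

factors through L.

Any morphism of 𝒯 whose source admits a morphism from t lifts to 𝒯_{t/}, so Γ_C sends it into L. This applies to every structure map of t^•. The lifts need not be compatible, because lying in L is a property of objects and morphisms.

Hence Γ_C(t^•) is a diagram in L. Its limit Q(t) and the projection Q(t) → Γ_C(t) ≃ A therefore lie in L. ∎

## 4. Proof of Theorem A

**Initial objects.** Let K′ be any presentable category and L′ a λ-closed subcategory. After enlarging λ, Proposition 3 gives a weakly initial set in L′. By (F5), L′ has an initial object A.

Any morphism Q → A of L′ has a section, so A is a retract of a member of 𝒬. An object has only a set of retracts up to equivalence. We obtain:

(∗) *For fixed K′ and λ, every λ-closed subcategory has an initial object, and these objects form a set up to equivalence.*

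**The left adjoint.** For X in K, the subcategory K_{X/} ×_K L of K_{X/} is λ-closed by (F4). By (∗) it has an initial object η_X: X → TX. So the inclusion has a left adjoint T.

**Colimits.** For a small diagram p in L, the subcategory L_{p/} ⊂ K_{p/} is λ-closed by (F4). Its initial object is a colimit of p in L. So L is cocomplete.

**Presentability.** The inclusion preserves λ-filtered colimits, so TX is λ-compact in L for X in K^λ. Let G_L be the full subcategory of L generated by these objects under λ-small colimits. It is essentially small and consists of λ-compact objects.

The functor Ind_λ(G_L) → L is fully faithful [HTT, 5.3.5.11], and the restricted Yoneda functor is its right adjoint. This right adjoint is conservative, because L → K is conservative and K^λ detects equivalences. A fully faithful functor with a conservative right adjoint is an equivalence. Hence L ≃ Ind_λ(G_L) is λ-presentable.

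**There is only a set of such L.** Fix an object X or a small diagram p in K. By (∗), the reflections of X into the various λ-closed subcategories form a set up to equivalence. So do the colimits of p in the various λ-closed subcategories containing p.

Start with all reflections of objects of K^λ, and close under all such colimits of λ-small diagrams, in λ steps. This gives an essentially small full subcategory W ⊂ K containing every G_L. The category W has only a set of replete subcategories.

It remains to see that G_L determines L. If G_L = G_{L′}, the inclusion G_L → L′ extends to a functor L → L′ preserving λ-filtered colimits. By uniqueness of such extensions, it commutes with the inclusions into K. So L ⊂ L′, and by symmetry L = L′. ∎

## 5. Proof of Theorem B

In this section categories are ordinary. Following [AR2, Definition 3.4], L ⊂ K is *closed under κ-elementary embeddings* if there is a full reflective embedding E: K → Str Σ into a category of structures, preserving κ-filtered colimits, with the following property. If m: A′ → A has A in L and Em is elementary for the logic 𝓛_{κκ}, then A′ and m lie in L.

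We build an algebraic version of the pairs of well-orders used by Malitz [M] to refute interpolation in infinitary logic.

**The example.** Let K be the variety with three sorts B, M, N, two operations d: M × M → B and e: N × N → B, and no equations. Consider two conditions on an algebra.

1. If (x_n)_{n∈ℤ} is a family in M and d(x_n, x_{n+1}) is independent of n, then x₀ = x₁.
2. There is a bijection f: M → N with e(fx, fy) = d(x, y) for all x, y.

Under (1), the bijection in (2) is unique. Indeed, if f′ is another, then σ = f⁻¹f′ preserves d. Applying (1) to x_n = σⁿx gives σx = x.

Let L consist of the algebras satisfying (1) and (2) and the homomorphisms commuting with f. Uniqueness of f makes L replete. Regard f and f⁻¹ as operations. Then L is defined by equations and one implication with countably many premises. So it has limits and ℵ₁-filtered colimits, computed on underlying sets. Thus L is ℵ₁-closed, and hence reflective.

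For linear orders M and N, let A(M,N) be the algebra in which B = {<, =, >} and d, e are the comparison functions. For every ordinal θ, the algebra A(θ,θ) lies in L, because θ contains no strictly monotone ℤ-indexed sequence.

Fix any E and κ. We find N′ ⊂ θ with |N′| < |θ| such that E sends the inclusion A(θ,N′) → A(θ,θ) to a κ-elementary embedding. Since A(θ,N′) violates (2), this proves the theorem. Below, formulas may have conjunctions and quantifier blocks of any set size.

**Step 1: removing E.** Since E has a left adjoint, the functors sending A to a sort or a relation of EA are representable. Choose presentations of the representing algebras.

The elements of a sort of EA are then the tuples in A satisfying a fixed set of equations. By the Yoneda lemma, the operations of EA are given by terms, and each relation is the image of such a set of tuples under a map given by terms.

So every formula about EA translates, uniformly in A, into a formula about A. Up to renaming variables, 𝓛_{κκ} has only a set of formulas over Σ. Hence there is a set Φ of formulas such that Em is κ-elementary whenever m preserves and reflects all formulas in Φ.

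**Step 2: separating the two orders.** Give values to the free variables of sort B in a formula. We claim that, uniformly on the algebras A(M,N), the result is equivalent to a set-indexed disjunction

$$\bigvee_i\big(\alpha_i(\bar x)\wedge\beta_i(\bar y)\big),$$

where each α_i concerns only the order M and each β_i only the order N.

This is clear for atomic formulas. It is preserved by negations, conjunctions and disjunctions, by passing to disjunctive normal form. An existential block over variables of sort B is a disjunction over their values. An existential block over variables of sorts M and N commutes with the disjunction and then splits between α_i and β_i. The claim follows by induction.

**Step 3.** Choose ν such that all the formulas β_i arising from Φ lie in 𝓛_{νν}, and let θ = (2^ν)⁺. Closing under Skolem functions in ν⁺ steps gives an 𝓛_{νν}-elementary suborder N′ ⊂ θ of size at most 2^ν.

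By Step 2, the inclusion A(θ,N′) → A(θ,θ) preserves and reflects Φ. By Step 1, its image under E is κ-elementary. ∎

## 6. Kan-injectivity classes

Let K be a *presentable (∞,2)-category*: a presentable category with an action ⊗ of (Cat_∞, ×) preserving colimits in each variable. Locally presentable order-enriched categories, in the enriched sense, are examples.

Such a K has hom-categories K(X,A) and cotensors A^J. The functor K(−,A) sends colimits to limits. The functor K(X,−) preserves limits and cotensors, and it preserves λ-filtered colimits once X and [1] ⊗ X are λ-compact. Equations between 2-cells are read in the homotopy 2-category.

The *inserter* of f, g: B → C is Ins(f,g) = B ×_{C×C} C^{[1]}. A morphism into it is a pair (b, α: fb ⇒ gb). Its projection to B is conservative on hom-categories. A *lali* is a left adjoint with invertible counit.

### Free objects

For a functor r: 𝒜 → ℬ, call e in 𝒜 *free* if Map(e,g) → Map(re,rg) is an equivalence for all g. Call r *good* if every object of ℬ is equivalent to the image of a free object. Equivalently, r has a fully faithful left adjoint. We use four facts.

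- **(K1)** A morphism between free objects is invertible if its image is. Free objects with equivalent images are equivalent.
- **(K2)** If α: g → e has free target and rα is invertible, then α has a section.
- **(K3)** Retracts of free objects are free.
- **(K4)** Consider a diagram of good functors whose transition functors preserve free objects. Its limit is good, and the free objects are those with free components. If the diagram is filtered, its colimit is good, and the free objects are the images of free objects.

The first three are immediate from the definition. For (K4), the free objects form a subdiagram that maps by equivalences to the diagram of targets. Mapping spaces in limits and filtered colimits are the limits and colimits of mapping spaces. So the objects described are free and cover the target. By (K1) there are no others.

For h: Y → Y′, a morphism e: Y′ → A is *h-free* if it is free for K(h,A). This says that e is the left Kan extension of eh along h. As in [DLS], the subcategory **LInj(H)** consists of the objects A for which K(h,A) is good for all h in H, and the morphisms whose postcomposition preserves h-free morphisms for all h in H.

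### The characterisation

**Theorem C.** *A replete subcategory L of a presentable (∞,2)-category equals LInj(H) for some set H if and only if the following hold.*

- **(a)** *L is λ-closed for some λ.*
- **(b)** *If A is in L, so is A^{[1]}. A morphism from an object of L to A^{[1]} lies in L exactly when its two components do.*
- **(c)** *L is inserter-ideal: if f: B → C is in L and g: B → C is arbitrary, then Ins(f,g) → B is in L.*
- **(d)** *L is closed under lalis: the target of a lali with source in L is in L, and if gl₁ ≃ l₂f with f in L and l₁, l₂ lalis, then g is in L.*

*In that case L is reflective and presentable. Condition (d) cannot be omitted, even for order-enriched categories.*

The necessity of these conditions extends closure results of [CS, ASV, DLS]. Step 4 below is the familiar argument identifying algebras of a lax-idempotent monad; compare [DLS, §2] and, for (∞,2)-categories, [AB]. The main point is sufficiency, where no left adjoint is assumed.

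*Proof of necessity.* Condition (a) follows from (K4). Take λ such that K(Y,−) preserves λ-filtered colimits for every domain and codomain Y of a member of H.

For (b), a 2-cell between h-free morphisms is h-free as a morphism into A^{[1]}, because mapping spaces in an arrow category are pullbacks of mapping spaces. These cover K(Y,A^{[1]}), so by (K1) they are all the h-free morphisms.

For (c), the space of maps from (b,α) to (b′,α′) is the equaliser of two maps Map(b,b′) ⇉ Map(fb,gb′). If b is h-free, so is fb, and hence so is (b,α). Every pair defined on Y extends to such a pair: first extend b freely, then extend α using freeness of fb. Now apply (K1).

For (d), left adjoints preserve h-free morphisms, by adjunction. Let l: A → B be a lali with right adjoint r and with A in L. Given y: Y → B, choose an h-free extension e of ry. Then le is an h-free extension of y. So B is in L, and its h-free morphisms are those of the form le. In the second clause, gl₁e ≃ l₂fe is h-free whenever e is, so g is in L.

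*Proof of sufficiency.* By Theorem A there are reflections η_X: X → TX. For a morphism out of TX, "free" will mean η_X-free.

For A in L, let L(TX,A) ⊂ K(TX,A) be the full subcategory on the morphisms of L. The universal property of η_X, applied to A and to A^{[1]}, together with (b), gives an equivalence

$$L(TX,A)\simeq K(X,A).\tag{1}$$

**Step 1. Every morphism f: TX → A of L is free.**

Let g: TX → A be arbitrary, and let p: P → TX be the inserter of f and g. It lies in L by (c).

The space Map(f,g) is the space of sections of p. The space Map(fη_X, gη_X) is the space of lifts of η_X through p. By the universal property of η_X, the components of Map(f,g) consisting of sections in L map by an equivalence to Map(fη_X, gη_X). In particular, every 2-cell fη_X ⇒ gη_X extends to a 2-cell f ⇒ g. This holds for all f in L with source TX and all parallel g.

It remains to show that every section s of p lies in L. Choose s′: TX → P in L with s′η_X ≃ sη_X. By the previous paragraph, this equivalence extends to a 2-cell θ: s′ ⇒ s. Then pθ: ps′ ⇒ id is a 2-cell between morphisms of L that is invertible on X. It is invertible by (1). Since p is conservative, θ is invertible, so s is in L.

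By (K1), the free morphisms into an object of L are therefore exactly those in L. Hence L ⊂ LInj({η_X}) for every X.

Choose μ such that K is μ-presentable and T: K → K preserves μ-filtered colimits. Choose ν ≥ μ such that TY is ν-compact for every μ-compact Y. Let H consist of the η_X for a set of representatives X of K^ν. We must show LInj(H) ⊂ L. Fix A in LInj(H).

**Step 2. If u: Y → X is in K^μ and e: TX → A is free, then e∘Tu is free.**

Choose a free b: TY → A and a 2-cell β: b ⇒ e∘Tu that is invertible on Y. By (K3), it suffices to show that β has a section.

Form the pushout P = X ⊔_Y TY, with coprojections i: X → P and j: TY → P. It is ν-compact. Let q: P → TX be given by qi ≃ η_X and qj ≃ Tu. Let q̄: TP → TX be its extension in L. Then q̄∘Ti ≃ id.

The category K(P,A) is the pullback of K(X,A) and K(TY,A) over K(Y,A). So the identity and β define a 2-cell ω: w ⇒ eq with ωi invertible and ωj ≃ β. Let ŵ: TP → A be a free extension of w, and extend ω to θ: ŵ ⇒ eq̄.

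The morphisms Ti∘Tu and η_P∘j agree on Y, and the first is free by Step 1. So there is a 2-cell δ: Ti∘Tu ⇒ η_P∘j that is invertible on Y. The interchange law gives

$$(\theta\,\eta_P\, j)\cdot(\hat w\,\delta)=(e\,\bar q\,\delta)\cdot(\theta\,Ti\,Tu).\tag{2}$$

Both ends of q̄δ are equivalent to the free morphism Tu, so q̄δ is invertible by (K1). The 2-cell θTi has free target eq̄Ti ≃ e, and its restriction to X is the invertible 2-cell ωi. So θTi has a section by (K2).

Thus the right side of (2) has a section. Hence so does θη_P j ≃ β.

**Step 3. LInj(H) ⊂ LInj({η_Z}) for every Z.**

Write Z as a μ-filtered colimit of μ-compact objects Z_i. Then K(η_Z,A) is the limit of the good functors K(η_{Z_i},A). The transition functors preserve free objects by Step 2. By (K4), K(η_Z,A) is good and freeness is detected on the objects TZ_i. Morphisms of LInj(H) therefore preserve it.

**Step 4. LInj(H) ⊂ L.**

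Write η = η_A. By Step 3 there is a free a: TA → A with an equivalence ε: aη ≃ id. The identity of TA is free, so there is ρ: id ⇒ ηa with ρη = (ηε)⁻¹. This is one triangle identity.

The composite (εa)·(aρ) restricts to the identity along η, since εaη = aηε. As a is free, the composite is the identity. So a is a lali, and A is in L by (d).

Let p: A → A′ be in LInj(H), and let a′: TA′ → A′ be the corresponding lali. The morphism pa is free by Step 3. The morphism a′∘Tp is free because a′ is a left adjoint. Both restrict to p, so pa ≃ a′∘Tp by (K1). By (d), p is in L.

**Condition (d) cannot be omitted.** Let K be the order-enriched category of posets with a distinguished element c. Let L consist of those that have a least element ⊥ and satisfy

$$c=\bot\ \Longrightarrow\ \forall x,y\ (x=y),$$

with the morphisms preserving ⊥.

This subcategory is closed under products, filtered colimits, and subposets containing c and ⊥. So it satisfies (a) and (b), and is closed under weighted limits. It satisfies (c), because {x : fx ≤ gx} contains c and ⊥ whenever f preserves ⊥.

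The map {⊥ < c < ⊤} → {c < ⊤} that sends ⊥ to c and fixes the other elements is a lali. Its right adjoint is the inclusion. Its source is in L and its target is not. So L is not LInj(H) for any H. ∎
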